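\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Edgeworth Expansions of All Orders for Dependency Graphs\\ by Stein's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
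\maketitle

\noindent{\bf Abstract:}
Fang and Liu used Stein's method to prove a two-term Edgeworth expansion in total variation for sums of i.i.d.\ real random variables. We prove expansions of every order, in every dimension, for sums of random vectors with an arbitrary dependency graph. We assume only the moments that appear in the expansion. The error bound involves truncated moments and the optimal powers of the degree of the graph. No smoothness hypothesis is imposed: up to this error and constant factors, the distance to the expansion equals a modulus of smoothness of the sum. The same holds for lattice distributions. The proof combines a higher-order Stein identity with a recursion showing that the sum stays smooth down to the optimal scale when a few summands are conditioned on.

\section{Introduction and main results}

Consider the standardized sum $W$ of $n$ i.i.d.\ real random variables with a finite fourth moment. By the Berry--Esseen theorem, its distribution function is within $O(n^{-1/2})$ of that of a standard normal variable $Z$. If the summands are smooth enough, a correction for skewness improves the rate:
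\begin{equation}\label{eq:FL}
\sup_{\|h\|\le1}\Big|\E h(W)-\E h(Z)-\frac{\E W^3}{6}\,\E[(Z^3-3Z)h(Z)]\Big|\le \frac Cn .
\end{equation}
Here $\|h\|$ is the supremum norm. For independent summands, such Edgeworth expansions are classical; see \citet{Pe75}, \citet{BR76} and \citet{BC16}. \citet{BiRo82} showed in the i.i.d.\ case that the existence of an expansion for the distribution function is equivalent to a smoothness property of the sum. Under dependence, expansions were obtained by \citet{GH83} for weakly dependent sequences, and by \citet{He87} and \citet{GH89} for certain random fields. These works use Cram\'er-type conditions and the geometry of the index set.

Stein's method needs no such geometry. It gives expansions for smooth test functions, both for independent summands \citep{Ba86} and under local dependence \citep{RR03,LA23}. Non-smooth test functions are harder. \citet{Sc89} treated linear rank statistics, and \citet{LLL26} obtained cumulant corrections to moderate deviations for bounded locally dependent summands. \citet{FL22} proved \eqref{eq:FL} for summands having a compactly supported component with density bounded below, together with a lattice analogue. They suggested extensions to higher orders, higher dimensions and dependent summands. For dependency graphs, even the optimal Berry--Esseen bound is recent. After work of \citet{CS04}, \citet{JL24} and \citet{CSZ26}, it was proved in dimension one, with truncated moments, by \citet{Ja26}.

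In this paper we make the three extensions at once, and we replace the smoothness hypothesis by a two-sided estimate.

Let $V$ be the vertex set of a finite graph. For $S\subset V$, let $N(S)$ consist of $S$ and all its neighbors, and write $N(i)=N(\{i\})$. Let $X_i$, $i\in V$, be random vectors in $\R^d$ having this graph as a \emph{dependency graph}: for every $S$, the families $X_S=(X_i)_{i\in S}$ and $X_{V\setminus N(S)}$ are independent. Assume
\[
\E X_i=0,\qquad W=\sum_{i\in V}X_i,\qquad \Cov(W)=I_d .
\]
Choose weights $w_i>0$ with $\sum_{j\in N(i)}w_j\le1$ for every $i$, and put
\[
Y_i=X_i/w_i,\qquad \lambda_r=\sum_{i\in V}w_i\,\E\big[|Y_i|^r\min(1,|Y_i|)\big].
\]
The basic choice is $w_i=1/K$, where $K-1$ is the maximal degree. It gives
\begin{equation}\label{eq:K}
\lambda_r=\sum_i\E\min\big(K^{r-1}|X_i|^r,\,K^r|X_i|^{r+1}\big)\le K^{s-1}\sum_i\E|X_i|^s,\qquad r\le s\le r+1 .
\end{equation}

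Fix an integer $m\ge2$ with $\E|X_i|^m<\infty$ for all $i$. Let $\kappa_r(z)$ be the $r$th cumulant of $z\cdot W$, which is a homogeneous polynomial in $z\in\R^d$. With $\varphi$ the density of $Z\sim N(0,I_d)$, the Edgeworth density is
\[
\varphi_m=\sum_{j=0}^{m-2}P_j(-\nabla)\varphi,\qquad\text{where}\quad
\exp\Big(\sum_{r=3}^m\frac{\kappa_r(z)}{r!}y^{r-2}\Big)=\sum_{j\ge0}P_j(z)y^j .
\]
Thus $\varphi_2=\varphi$, and $\varphi_3$ is the two-term expansion in \eqref{eq:FL}. Choose any number $\delta\ge\lambda_2$ and set
\[
\eps_m=\lambda_m+\delta^{m-1}.
\]
For i.i.d.\ summands with $m+1$ moments, one can take $\delta$ of order $n^{-1/2}$, and then $\eps_m$ has order $n^{-(m-1)/2}$.

Write $D_uh=h(\cdot+u)-h$. For an integer $k$ and a bounded measurable function $h$, define
\[
e(h)=\sup_x\Big|\E h(W+x)-\int h(y+x)\varphi_m(y)\,dy\Big|,\qquad
\omega_k(h)=\sup_{x,\ |u_1|,\dots,|u_k|\le\delta}\big|\E D_{u_1}\cdots D_{u_k}h(W+x)\big| .
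\]
Let $\omega_k=\sup_{\|h\|\le1}\omega_k(h)$. This is a modulus of smoothness of order $k$ of the law of $W$ in total variation. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$.

\begin{theorem}[Edgeworth expansion of any order]\label{t1}
Let $m\ge2$, $k\ge m-1$ and $\eps_m\le1$. For every measurable $h:\R^d\to\R$ with $\|h\|\le1$, we have $e(h)+\eps_m\asymp\omega_k(h)+\eps_m$. In particular,
\begin{equation}\label{eq:t1}
\sup_{\|h\|\le1}\Big|\E h(W)-\int h\varphi_m\Big|+\eps_m\asymp\omega_k+\eps_m .
\end{equation}
The constants depend only on $d$, $m$ and $k$.
\end{theorem}

So the expansion holds with error $O(\eps_m)$ if and only if $\omega_k=O(\eps_m)$. Our second theorem is the lattice version.

\begin{theorem}[Lattice Edgeworth expansion of any order]\label{t2}
Let $m\ge2$, $k\ge m-1$ and $\eps_m\le1$. Suppose that $W$ takes values in $z_0+\Lambda$, where $\Lambda$ is a lattice of covolume $|\Lambda|$ and every point of $\R^d$ is within distance $\delta/4$ of $\Lambda$. Define $\omega_k^\Lambda$ like $\omega_k$, with the additional restriction $u_1,\dots,u_k\in\Lambda$. Then
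\[
\sum_{z\in z_0+\Lambda}\big|\P(W=z)-|\Lambda|\varphi_m(z)\big|+\eps_m\asymp\omega_k^\Lambda+\eps_m ,
\]
with constants depending only on $d$, $m$ and $k$.
\end{theorem}

The moduli can be bounded by conditioning (Lemma~\ref{l:overlap}). Here is an application to local statistics, in which no geometry or stationarity is assumed.

\begin{corollary}\label{c1}
Let $m\ge3$ and $M\ge1$, and let $(\theta_v)$ be independent random elements. For $1\le i\le n$, let $F_i\in\R^d$ be a centered function of $(\theta_v)_{v\in A_i}$ with $\E|F_i|^m\le M$. Suppose that $|A_i|\le M$ and that each $v$ lies in at most $M$ of the sets $A_i$. Put $R_v=\sum_{i:v\in A_i}F_i$. Given $\mathcal U\subset\R^d$, call $v$ \emph{active} if the following holds with probability at least $1/M$: conditionally on $(\theta_{v'})_{v'\ne v}$,
\[
d_{TV}(R_v,R_v+u)\le1-1/M\qquad\text{for all }u\in\mathcal U .
\]
Assume that at least $n/M$ indices are active. Let $\Sigma=\Cov(\sum_iF_i)$ and
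\[
r_n=n^{-(m-2)/2}\Big(n^{-1/2}+\max_i\E\big[|F_i|^m\min(1,|F_i|/\sqrt n)\big]\Big).
\]
In both cases below, $\Sigma$ is invertible, $W=\Sigma^{-1/2}\sum_iF_i$, and $C=C(d,m,M)$.
\begin{enumerate}
\item[(a)] If $\mathcal U=\{u:|u|\le1/M\}$, then $\sup_{\|h\|\le1}|\E h(W)-\int h\varphi_m|\le Cr_n$.
\item[(b)] If each $F_i$ takes values in a translate of $\Z^d$ and $\mathcal U$ is the standard basis, then the sum in Theorem~\ref{t2}, with $\Lambda=\Sigma^{-1/2}\Z^d$, is at most $Cr_n$.
\end{enumerate}
\end{corollary}

We have $r_n=O(n^{-(s-2)/2})$ if the moments of order $s\in[m,m+1]$ are bounded, and $r_n=o(n^{-(m-2)/2})$ if the $|F_i|^m$ are uniformly integrable. Part (a) applies, for example, to $\sum_{v\sim v'}\theta_v\theta_{v'}$ on any graph of bounded degree, where the $\theta_v$ are i.i.d.\ and centered, with $m$ moments and an absolutely continuous component.

For i.i.d.\ summands, group the terms into blocks of bounded size. Since translation is continuous in $L^1$, part (a) then applies whenever some convolution power of their law is not singular. Likewise, part (b) applies to integer-valued summands of maximal span one. The case $d=1$, $m=3$ therefore contains both theorems of \citet{FL22}. These i.i.d.\ rates are classical, but here the dependence of the constant on the law is explicit. If a standardized summand $F$ satisfies $d_{TV}(F,F+u)\le1-\alpha$ for $|u|\le a$, then Theorem~\ref{t1} with $k=2$ and Lemma~\ref{l:overlap} give \eqref{eq:FL} with
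\[
C=C'\Big(\E F^4+\frac{1+a^{-2}\E F^4}{\alpha}\Big),\qquad C'\text{ absolute}.
\]

For more regular test functions, less smoothness is required.

\begin{corollary}\label{c2}
{\rm(a)} If $d=1$ and $\eps_m\le1$, then there are $c,C>0$ depending only on $m$ such that
\[
\sup_x\Big|\P(W\le x)-\int_{-\infty}^x\varphi_m\Big|\le C\eps_m+C\int_{c/\delta\le|t|\le1/\eps_m}|\E e^{itW}|\,\frac{dt}{|t|}.
\]
{\rm(b)} In every dimension, and with finite second moments only,
\[
\sup_{\mathcal C\ \mathrm{convex}}|\P(W\in\mathcal C)-\P(Z\in\mathcal C)|\le C_d\,\lambda_2 .
\]
\end{corollary}

For i.i.d.\ summands, (a) gives the classical expansion of every order under Cram\'er's condition, because the integral is then exponentially small. For $d=1$ and $w_i=1/K$, (b) is a truncated-moment Berry--Esseen bound of the kind first proved by \citet{Ja26}, and we claim no novelty for that case. For bounded vectors, see \citet{Fa16}.

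\begin{remark}
The powers of $K$ in \eqref{eq:K} cannot be lowered. Indeed, splitting each of $n$ independent summands into $K$ equal pieces changes neither $W$ nor $\lambda_r$, and $K$ can be arbitrarily large. The order $\eps_m$ is attained by smooth i.i.d.\ summands with $m+1$ moments whenever the next term of the expansion is nonzero. We do not track the dependence of the constants on $d$ and $m$.
\end{remark}

\section{Proofs}

We first prove the expansion for test functions without high frequencies, and then deduce Theorems~\ref{t1} and~\ref{t2}. Cumulant estimates and the proofs of the corollaries are in Section~\ref{s:app}. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on $d,m,k$. We assume $\eps_m\le1$.

\subsection{Preliminaries}

Call $(i_1,\dots,i_r)$ a \emph{chain} if $i_p\in N(\{i_1,\dots,i_{p-1}\})$ for $2\le p\le r$. For any numbers $a_i\ge0$ and any position $p$,
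\begin{equation}\label{eq:chain}
\sum_{\text{chains}}w_{i_1}\cdots w_{i_r}\,a_{i_p}\le(r-1)!\sum_iw_ia_i .
\end{equation}
To see this, join each position after the first to an earlier position whose neighborhood contains its index. This gives one of $(r-1)!$ trees. Root the tree at $p$ and sum out the leaves successively. Note also that $w_i\le1$ and $\sum_{j\in N(S)}w_j\le|S|$.

Put
\[
X_i^\circ=X_i1_{\{|Y_i|\le1\}},\qquad \zeta_i=X_i-X_i^\circ,\qquad \mu=\sum_i\E|\zeta_i|\le\lambda_m .
\]
For $B\subset V$, write $W_B^\circ=\sum_{i\in B}X_i^\circ$ and $W^\circ=W_V^\circ$. Similarly, $\zeta_B$, $\xi_B$ and $H_B$ denote sums over $B$. Let $\kappa_r^\circ(z)$ be the $r$th cumulant of $z\cdot W^\circ$. We show in Section~\ref{s:cum} that, coefficient by coefficient,
\begin{equation}\label{eq:cum}
\kappa_r=O\big(\eps_m^{(r-2)/(m-1)}\big)\quad(3\le r\le m),\qquad
\kappa_r^\circ-\kappa_r=O(\lambda_m)\quad(1\le r\le m).
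\end{equation}
In particular, $\varphi_m$ is $\varphi$ times a polynomial with bounded coefficients. Both theorems are therefore trivial when $\delta$ is bounded below, and we assume from now on that $\delta\le\delta_0(d,m)$ is small.

We often remove summands one at a time. If $B'\subset B$, then for any vectors $H_l$,
\begin{equation}\label{eq:tel}
h(y+H_B)-h(y+H_{B'})=\sum_{l\in B\setminus B'}D_{H_l}h(y+H_{B_l}),\qquad B'\subset B_l\subset B .
\end{equation}
The sets $B_l$ are determined by a fixed ordering of $V$.

The \emph{spectrum} of a bounded function is the support of its Fourier transform. Let $\mathcal A_\tau$ be the space of bounded functions with spectrum in $\{\tau/2\le|t|\le2\tau\}$. We use two standard facts \citep[Lemmas 2.1 and 2.4]{BCD11}. If $h$ is bounded with spectrum in $\{|t|\le2\tau\}$, then
\begin{equation}\label{eq:bern}
\|\partial^\alpha h\|\le C_{d,\alpha}\tau^{|\alpha|}\|h\| .
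\end{equation}
Moreover, there are $c_1,C_1>0$ depending only on $d$ such that, with $\Delta$ the Laplacian,
\begin{equation}\label{eq:heat}
\|e^{v\Delta/2}h\|\le C_1e^{-c_1v\tau^2}\|h\|,\qquad h\in\mathcal A_\tau,\ v\ge0 .
\end{equation}
Fix a smooth even function $\chi$ that equals $1$ for $|t|\le1/2$ and $0$ for $|t|\ge1$.

\subsection{Smoothness under conditioning}

Let $A\ge1$ be a constant depending only on $d$, to be chosen below, and set
\[
b=A\delta\le\tfrac12,\qquad T=\frac1{2b}.
\]
The following lemma is the main step.

\begin{lemma}[Smoothing lemma]\label{l:smooth}
{\rm(a)} Let $|S|\le m+1$ and $B\supset V\setminus N(S)$. Let $h$ be a bounded random function, determined by $X_S$, with spectrum in $\{|t|\le T\}$. Then
\[
|\E\,\partial^\alpha h(W_B^\circ)|\le C\,\E\|h\|,\qquad|\alpha|\le4m .
\]
{\rm(b)} If $h$ is deterministic and bounded, with spectrum in $\{|t|\le T\}$, then
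\[
|\E h(W)-\E h(W^\circ)|\le C\mu\|h\| .
\]
\end{lemma}

We prove this by interpolation along the heat semigroup, as in \citet{Go91}; it is a real-space form of the differential equation method of \citet{Ti80}. Two features make the bound sharp. Only the very small parts of the summands are interpolated. Also, the large part $\zeta_l$ is discarded only when $l$ becomes a neighbor of an index that is conditioned on.

Define
\[
\xi_i=X_i1_{\{|Y_i|\le b\}}-\E[X_i1_{\{|Y_i|\le b\}}],\qquad\eta_i=X_i^\circ-\xi_i,\qquad H_i=H_i(u)=u\xi_i+\eta_i\quad(0\le u\le1).
\]
Then $|\xi_i|\le2bw_i$ and $|H_i|\le4w_i$. Moreover,
\begin{equation}\label{eq:small}
\sum_i\E|\eta_i|\le\frac2{Ab},\qquad\sum_iw_i\E|\xi_i/w_i|^3\le\frac{8b}A,\qquad\|\Cov(\xi_V)-I_d\|_{\rm op}\le\frac9A .
\end{equation}
Indeed, $\lambda_2\le b/A$, so the second bound is immediate, and
\[
\sum_i\E|X_i|1_{\{|Y_i|>b\}}\le\frac1{Ab},\qquad\sum_iw_i\E|Y_i|^21_{\{|Y_i|>b\}}\le\frac1A .
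\]
Since $\E X_i=0$, we have $\E|\eta_i|\le2\E|X_i|1_{\{|Y_i|>b\}}$, which gives the first bound. For the third, note that $X_i-\xi_i$ is the centered version of $X_i1_{\{|Y_i|>b\}}$. Summing over neighboring pairs bounds the difference of the covariances by $4b\sum_i\E|X_i-\xi_i|+\sum_iw_i^{-1}\E|X_i-\xi_i|^2\le9/A$.

Fix $\tau\in[1,1/b]$. A \emph{triple of size $r$} is $(h,S,B)$, where $|S|\le r$, $B\supset V\setminus N(S)$, and $h$ is a random element of $\mathcal A_\tau$ determined by $X_S$ (that is, a measurable function of $x$ and $X_S$). Its \emph{mass} is $\E\|h\|$. Put
\[
\la h,S,B\ra_u=\E h\big(H_B+\zeta_{V\setminus N(S)}\big),\qquad\la h,S,B\ra_u^\circ=\E h(H_B).
\]

\begin{lemma}\label{l:step}
Let $(h,S,B)$ have size $r$ and mass $1$, and let $u\in[0,1]$. There are finitely many triples $\mathbf t_\nu$ of size $r+3$, with total mass at most $C_0(A^{-1}+br)\tau^2$, such that
\[
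\frac d{du}\la h,S,B\ra_u-u\la\Delta h,S,B\ra_u=\sum_\nu\la\mathbf t_\nu\ra_u+O(\tau^3b\mu).
\]
The same identity, with the same triples and no error term, holds for $\la\cdot\ra_u^\circ$. Here $C_0$ and the implied constant depend only on $d$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $d$. We drop the subscript $u$ and write $N=N(S)$, $S_j=S\cup\{j\}$, $S_{jl}=S\cup\{j,l\}$ and $S_{jlp}=S\cup\{j,l,p\}$. The sign $\approx$ means equality after replacing $\zeta_{V\setminus N(S')}$ by $\zeta_{V\setminus N(S'')}$, where $S'$ and $S''$ are among these four sets. We bound the resulting errors in Step 5. To \emph{keep} a term means to include it among the $\mathbf t_\nu$. Masses are estimated by \eqref{eq:bern}, and we use $\tau\ge1$ and $\tau b\le1$ throughout.

\textbf{Step 1.} We have
\[
\frac d{du}\la h,S,B\ra\approx\sum_{j\in B}\la\xi_j\cdot\nabla h,S_j,B\ra .
\]
Keep the terms with $j\in N$. Their total mass is at most $C\tau br$.

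\textbf{Step 2.} Let $j\notin N$. Then $\xi_j$ is centered and independent of $X_{V\setminus N(j)}$, which includes $X_S$. Hence $\la\xi_j\cdot\nabla h,S_j,B\setminus N(j)\ra=0$, and \eqref{eq:tel} gives
\[
\la\xi_j\cdot\nabla h,S_j,B\ra\approx\sum_{l\in N(j)\cap B}\la\xi_j\cdot\nabla D_{H_l}h,S_{jl},B_{jl}\ra,\qquad B\setminus N(j)\subset B_{jl}\subset B .
\]
Keep the terms with $l\in N$. Each has mass at most $C\tau^2bw_jw_l$, so the total is at most $C\tau^2br$.

For $l\notin N$, write $D_{H_l}=u\,\xi_l\cdot\nabla+(D_{H_l}-u\,\xi_l\cdot\nabla)$ and keep the second part. Since $(X_j,X_l)$ is independent of $X_S$, Taylor's formula, H\"older's inequality, \eqref{eq:chain} and \eqref{eq:small} bound the total mass by
\[
C\tau^2\sum_j\sum_{l\in N(j)}\E\big[|\xi_j|(|\eta_l|+\tau|\xi_l|^2)\big]\le C\tau^2\Big(\frac1A+\frac{\tau b}A\Big)\le\frac{C\tau^2}A .
\]

\textbf{Step 3.} It remains to treat $u\la\Xi_{jl}h,S_{jl},B_{jl}\ra$, where $\Xi_{jl}=(\xi_j\cdot\nabla)(\xi_l\cdot\nabla)$, $j,l\notin N$ and $l\in N(j)$. Let $\bar\Xi_{jl}$ be this operator with its coefficients replaced by their expectations, and let $B'=B\setminus N(\{j,l\})$. By independence,
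\[
\la\Xi_{jl}h,S_{jl},B'\ra=\la\bar\Xi_{jl}h,S_{jl},B'\ra .
\]
Apply \eqref{eq:tel} to $B'\subset B_{jl}$ on the left and to $B'\subset B$ on the right. This gives
\begin{align*}
\la\Xi_{jl}h,S_{jl},B_{jl}\ra\approx\la\bar\Xi_{jl}h,S,B\ra
&+\sum_{p\in B_{jl}\setminus B'}\la\Xi_{jl}D_{H_p}h,S_{jlp},B_{jlp}\ra\\
&-\sum_{p\in B\setminus B'}\la\bar\Xi_{jl}D_{H_p}h,S_{jlp},B'_{jlp}\ra ,
\end{align*}
where $p\in N(\{j,l\})$ and the sets $B_{jlp}$, $B'_{jlp}$ contain $B'$. Keep both sums. Each term has mass at most $C\tau^3b^2w_jw_lw_p$, so by \eqref{eq:chain} those with $p\in N$ have total mass at most $C\tau^3b^2r\le C\tau^2br$.

If $p\notin N$, then $(X_j,X_l,X_p)$ is independent of $X_S$. Use $|H_p|\le|\eta_p|+|\xi_p|$ and H\"older's inequality. These terms have total mass at most
\[
C\tau^3\Big(b^2\sum_p\E|\eta_p|+\sum_pw_p\E|\xi_p/w_p|^3\Big)\le\frac{C\tau^3b}A\le\frac{C\tau^2}A .
\]

\textbf{Step 4.} Sum $\bar\Xi_{jl}$ over the pairs in Step 3. By \eqref{eq:small}, the sum differs from $\Delta$ by a second-order operator with coefficients $O(A^{-1}+b^2r)$. Apply this difference to $uh$ and keep the resulting term. Its mass is at most $C(A^{-1}+br)\tau^2$. What is left is $u\la\Delta h,S,B\ra$.

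\textbf{Step 5.} Each replacement denoted by $\approx$ was made in a term attached to a chain $\mathbf i=(j)$, $(j,l)$ or $(j,l,p)$, and boundedly many were made for each chain. The test function in such a term has norm at most $C\tau^2b\,w_{\mathbf i}\|h\|$ almost surely, where $w_{\mathbf i}$ is the product of the weights along the chain. The replacement adds or removes only vectors $\zeta_q$ with $q\in N(\mathbf i)\setminus N$. Each of these is independent of $\|h\|$. By \eqref{eq:bern} and \eqref{eq:chain}, the total error is at most
\[
C\tau^3b\sum_{\mathbf i}w_{\mathbf i}\sum_{q\in N(\mathbf i)}\E|\zeta_q|\le C\tau^3b\mu .
\]
For $\la\cdot\ra^\circ$ the same computation applies and no replacements are needed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:smooth}]
Fix $A\ge1$ with $C_0C_1/A\le c_1/4$, and let $\gamma=c_1\tau^2$. Then
\[
C_0C_1(A^{-1}+br)\tau^2\le\gamma/2\qquad\text{for }r\le r_*:=c_1/(4C_0C_1b).
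\]
We treat two functionals together.
\begin{itemize}
\item[(i)] $\Psi_u=\la\cdot\ra_u^\circ$, with $L=1$ and $\beta=0$.
\item[(ii)] $\Psi_u=\la\cdot\ra_u-\la\cdot\ra_u^\circ$, with $L=C\tau\mu$ and $\beta=Cb$ for a large enough $C$.
\end{itemize}
Let $\rho_r(u)$ be the supremum of $|\Psi_u|$ over triples of size $r$ and mass at most $1$. It is Lipschitz in $u$. We have $\rho_r\le L$; in case (ii) this follows from \eqref{eq:bern}, since $\zeta_l$ is independent of $X_S$ for $l\notin N(S)$.

Take such a triple $(h,S,B)$ with $r\le r_*$, and fix $u\in[0,1]$. For $0\le v\le u$ put
\[
G(v)=\Psi_v\big(e^{(u^2-v^2)\Delta/2}h,S,B\big).
\]
By \eqref{eq:heat} and Lemma~\ref{l:step},
\[
|G(0)|\le C_1Le^{-\gamma u^2},\qquad|G'(v)|\le e^{-\gamma(u^2-v^2)}\Big(\frac\gamma2\rho_{r+3}(v)+\gamma\beta L\Big).
\]
Since $e^{\gamma v^2}\le e^{\gamma v}$, the functions $R_r(u)=e^{\gamma u^2}\rho_r(u)$ satisfy $R_r(u)\le Le^{\gamma u}$ and
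\[
R_r(u)\le C_1L+\beta Le^{\gamma u}+\frac\gamma2\int_0^uR_{r+3}(v)\,dv .
\]
Induction on $n$ now gives
\[
R_r(u)\le C_1Le^{\gamma u/2}+(2\beta+2^{-n})Le^{\gamma u}\qquad\text{whenever }r+3n\le r_* .
\]
For $r=m+1$ we may take $n\ge c/\delta$. Therefore
\begin{equation}\label{eq:decay}
\rho_{m+1}(1)\le CL\big(e^{-c\tau^2}+e^{-c/\delta}+\beta\big).
\end{equation}

Now let $h$ have spectrum in $\{|t|\le T\}$. The Fourier multipliers $\chi(t)$ and $\chi(t/2\tau)-\chi(t/\tau)$ give a decomposition
\[
h=h_*+\sum_{\tau=1,2,4,\dots;\ \tau\le2T}h_\tau .
\]
Here $h_*$ has spectrum in the unit ball, $h_\tau\in\mathcal A_\tau$, and each piece has norm at most $C\|h\|$. For $h_*$, both assertions follow from \eqref{eq:bern}. For the other pieces, note that $H_B(1)=W_B^\circ$. Case (i) of \eqref{eq:decay} proves (a), because
\[
\sum_{\tau\le2T}\tau^{4m}(e^{-c\tau^2}+e^{-c/\delta})\le C .
\]
Case (ii), with $S=\emptyset$ and $B=V$, proves (b), because in addition $\sum_{\tau\le2T}\tau b\le2$.
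\end{proof}

\subsection{Proof of Theorem \ref{t1}}

We need a higher-order Stein identity of the type introduced by \citet{Ba86} and extended to local dependence by \citet{RR03} and \citet{LA23}. We remove one summand at a time, so that each remainder conditions on boundedly many summands, whatever the degree. For a function $g$ with bounded derivatives of all orders, let
\[
[g]=\sup\big|\E[\vartheta\,\partial^\alpha g(W_B^\circ+U)]\big| .
\]
The supremum is over $1\le|\alpha|\le m+1$, $|S|\le m+1$, $B\supset V\setminus N(S)$, and all $(\vartheta,U)\in\R\times\R^d$ determined by $X_S$ with $\E|\vartheta|\le1$.

\begin{lemma}[Stein identity]\label{l:stein}
We have
\[
\E[W^\circ\cdot\nabla g(W^\circ)]=\sum_{r=2}^m\frac{\E\,\kappa_r(\nabla)g(W^\circ)}{(r-1)!}+O(\lambda_m[g]).
\]
\end{lemma}

\begin{proof}
We work with terms $\E[P(\nabla)g(W_B^\circ)]$ attached to chains $(i_1,\dots,i_r)$. Here $S=\{i_1,\dots,i_r\}$, $B\supset V\setminus N(S)$, and $P$ is a homogeneous polynomial determined by $X_S$, of degree $p$ with $r\le p\le m$. The left side is the sum of the terms with $r=1$, $B=V$ and $P(z)=X_{i_1}^\circ\cdot z$.

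Let $\bar P=\E P$. Since $P$ is independent of $W^\circ_{V\setminus N(S)}$, two applications of \eqref{eq:tel} give
\begin{align*}
\E[P(\nabla)g(W_B^\circ)]=\E[\bar P(\nabla)g(W^\circ)]&+\sum_{l\in N(S)\cap B}\E[P(\nabla)D_{X_l^\circ}g(W^\circ_{B_l})]\\
&-\sum_{l\in N(S)}\E[\bar P(\nabla)D_{X_l^\circ}g(W^\circ_{B_l'})],
\end{align*}
where $B_l$ and $B_l'$ contain $V\setminus N(S)$. Expand $D_{X_l^\circ}$ as $\sum_{j=1}^{m-p}(X_l^\circ\cdot\nabla)^j/j!$ plus the integral remainder of order $m+1-p$. This produces terms of higher degree, and remainders, all attached to the chain $(i_1,\dots,i_r,l)$. Repeat the operation on the new terms. The process ends after $m$ rounds, and each chain carries boundedly many terms.

Consider a remainder attached to $(i_1,\dots,i_q)$, where $q\le m+1$. It involves derivatives of $g$ of order $m+1$, at a point $W_B^\circ+U$ as in the definition of $[g]$. Its coefficients are sums of boundedly many products of $m+1$ coordinates of $X_{i_1}^\circ,\dots,X_{i_q}^\circ$. Each position occurs at least once, and some groups of factors are replaced by their expectations. By H\"older's inequality and $w_i\le1$, the remainder is at most
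\[
C[g]\,w_{i_1}\cdots w_{i_q}\sum_{j=1}^q\E|Y_{i_j}|^{m+1}1_{\{|Y_{i_j}|\le1\}} .
\]
Summing with \eqref{eq:chain}, we obtain
\[
\E[W^\circ\cdot\nabla g(W^\circ)]=\E\,Q(\nabla)g(W^\circ)+O(\lambda_m[g]),
\]
where $Q$, the sum of all the $\bar P$, has degree at most $m$ and does not depend on $g$.

To identify $Q$, apply the same procedure to $g(x)=e^{z\cdot x}$. This is legitimate because the $X_i^\circ$ are bounded. Every remainder is $O(|z|^{m+1})$ as $z\to0$. Hence $Q$ is the Taylor polynomial of degree $m$ of $z\cdot\nabla\log\E e^{z\cdot W^\circ}$, that is, $Q=\sum_{r=1}^m\kappa_r^\circ/(r-1)!$. Finally, use \eqref{eq:cum} and $\kappa_1=0$.
\end{proof}

\begin{proposition}\label{p:band}
If $\|h\|\le1$ and $h$ has spectrum in $\{|t|\le T\}$, then $|\E h(W)-\int h\varphi_m|\le C\eps_m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:smooth}(b), we may replace $W$ by $W^\circ$. For $0\le u\le1$, define $P_j^u$ like $P_j$, with $(1-u^r)\kappa_r$ in place of $\kappa_r$. Put
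\[
f_u=e^{(1-u^2)\Delta/2}h,\qquad h_u=\sum_{j=0}^{m-2}P_j^u(\nabla)f_u,\qquad G(u)=\E h_u(uW^\circ).
\]
Then $G(1)=\E h(W^\circ)$ and $G(0)=\int h\varphi_m$. The polynomial $P_j^u$ has degree at most $3j$, and by \eqref{eq:cum} its coefficients are $O(\eps_m^{j/(m-1)})$.

For $B,\vartheta,U$ as in the definition of $[g]$, we have
\begin{equation}\label{eq:fu}
\big|\E\big[\vartheta\,(\partial^\alpha f_u)\big(u(W_B^\circ+U)\big)\big]\big|\le C,\qquad|\alpha|\le4m .
\end{equation}
For $u\le1/2$, this holds because the Gaussian convolution gives $\|\partial^\alpha f_u\|\le C$. For $u\ge1/2$, apply Lemma~\ref{l:smooth}(a) to $x\mapsto\vartheta f_u(u(x+U))$.

Consequently $g(x)=h_u(ux)$ satisfies $[g]\le Cu$. Apply Lemma~\ref{l:stein} to $g$ and divide by $u$. Since $\kappa_2(\nabla)=\Delta$,
\[
\E[W^\circ\cdot(\nabla h_u)(uW^\circ)]=u\,\E(\Delta h_u)(uW^\circ)+\sum_{r=3}^m\frac{u^{r-1}}{(r-1)!}\E(\kappa_r(\nabla)h_u)(uW^\circ)+O(\lambda_m).
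\]
On the other hand, differentiating the generating function of the $P_j^u$ gives
\[
\partial_uh_u=-u\Delta h_u-\sum_{r=3}^m\ \sum_{0\le j\le m-r}\frac{u^{r-1}}{(r-1)!}\kappa_r(\nabla)P_j^u(\nabla)f_u .
\]
It follows that
\[
G'(u)=\sum_{r=3}^m\ \sum_{m-r<j\le m-2}\frac{u^{r-1}}{(r-1)!}\E\big(\kappa_r(\nabla)P_j^u(\nabla)f_u\big)(uW^\circ)+O(\lambda_m).
\]
In each term $j+r-2\ge m-1$, so the coefficients of $\kappa_rP_j^u$ are $O(\eps_m)$. By \eqref{eq:fu}, $G'(u)=O(\eps_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We use Jackson's argument from approximation theory. Fix a Schwartz probability density $J$ with spectrum in the unit ball. Let $U,U_1,\dots,U_k$ be independent with density $J_T(x)=T^dJ(Tx)$, so that $\E|U|\le C\delta$. Put
\[
\mathcal Mf(x)=\E f(x+U),\qquad G(x)=\E h(W+x)-\int h(y+x)\varphi_m(y)\,dy .
\]
Then $e(h)=\|G\|$. Proposition~\ref{p:band}, applied to the translates of $\mathcal Mh$, gives
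\begin{equation}\label{eq:J1}
\|\mathcal MG\|\le C\eps_m .
\end{equation}
Let $\Omega=\sup_{|u_i|\le\delta}\|D_{u_1}\cdots D_{u_k}G\|$. The derivatives of $\varphi_m$ of order $k$ are bounded in $L^1$, so
\begin{equation}\label{eq:J2}
|\Omega-\omega_k(h)|\le C\delta^k\le C\eps_m .
\end{equation}
Since $\Omega\le2^k\|G\|$, we get $\omega_k(h)\le C(e(h)+\eps_m)$.

For the converse, note that $(\mathcal M-I)^kG=\E D_{U_1}\cdots D_{U_k}G$. Cutting each $U_i$ into at most $1+2|U_i|/\delta$ steps of length at most $\delta$ gives $\|(I-\mathcal M)^kG\|\le C\Omega$. The binomial expansion of $(I-\mathcal M)^k$ then yields
\[
\|G\|\le\|(I-\mathcal M)^kG\|+2^k\|\mathcal MG\|\le C(\omega_k(h)+\eps_m).
\]
Taking the supremum over $h$ proves \eqref{eq:t1}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

The assumption on $\Lambda$ has three consequences.
\begin{enumerate}
\item[(i)] The Voronoi cells have radius at most $\delta/4$. Comparison with an integral gives $|\Lambda|\sum_{y\in\Lambda}(1+|x+y|/\ell)^{-d-1}\le C\ell^d$ for all $x$ and all $\ell\ge\delta$.
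\item[(ii)] A nonzero vector $v$ of the dual lattice has $|v|\ge2/\delta$, since $\Lambda$ lies in parallel hyperplanes at spacing $1/|v|$. By Poisson summation, $|\Lambda|\sum_{y\in\Lambda}f(x+y)=\int f$ for every $x$ and every Schwartz function $f$ with spectrum in $\{|t|\le2T\}$.
\item[(iii)] Every $y\in\Lambda$ is a sum of at most $1+2|y|/\delta$ lattice vectors of length at most $\delta$. To see this, take points at spacing at most $\delta/2$ on the segment $[0,y]$ and round them to $\Lambda$.
\end{enumerate}
By (i) and (ii), $\P(U=y)=|\Lambda|J_T(y)$ defines a random element $U$ of $\Lambda$ with $\E|U|\le C\delta$. Let $\mathcal Mf(x)=\E f(x+U)$. For a function $h$ on $z_0+\Lambda$ with $\|h\|\le1$, put
\[
G(x)=\sum_{z\in z_0+\Lambda}h(z+x)\big(\P(W=z)-|\Lambda|\varphi_m(z)\big),\qquad x\in\Lambda .
\]

We first verify \eqref{eq:J1}. The function
\[
\tilde h(x)=|\Lambda|\sum_{z\in z_0+\Lambda}J_T(z-x)h(z),\qquad x\in\R^d,
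\]
agrees with $\mathcal Mh$ on $z_0+\Lambda$. It has spectrum in $\{|t|\le T\}$, and $\|\tilde h\|\le1$ by (ii). Hence $\E\tilde h(W)=\int\tilde h\varphi_m+O(\eps_m)$ by Proposition~\ref{p:band}.

Write $\varphi_m=\psi_1+\psi_2$, where $\hat\psi_1(t)=\chi(t/T)\hat\varphi_m(t)$. The Gaussian decay of $\hat\varphi_m$ and its derivatives gives $|\psi_2(x)|\le C\delta^{m-1}(1+|x|)^{-d-1}$. Apply (ii) to $\tilde h\psi_1$ and (i) to $\psi_2$. We obtain
\[
\int\tilde h\varphi_m=|\Lambda|\sum_{z\in z_0+\Lambda}\tilde h(z)\varphi_m(z)+O(\delta^{m-1}).
\]
Thus $|\mathcal MG(0)|\le C\eps_m$, and \eqref{eq:J1} follows by translating $h$.

Next, (i) gives $|\Lambda|\sum_z|D_{u_1}\cdots D_{u_k}\varphi_m(z)|\le C\delta^k$ for $|u_i|\le\delta$. This is \eqref{eq:J2} with all shifts restricted to $\Lambda$. The rest of the proof of Theorem~\ref{t1} now applies, with (iii) used to cut the $U_i$ into steps. Taking the supremum over $h$ completes the proof. \qed

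\section{Appendix}\label{s:app}

\subsection{Proof of (\ref{eq:cum})}\label{s:cum}

Expand each coefficient of $\kappa_r$ into joint cumulants of coordinates of $X_{i_1},\dots,X_{i_r}$. Such a cumulant vanishes unless the indices can be rearranged into a chain. By the moment--cumulant formula and H\"older's inequality, the joint cumulant of $U_1,\dots,U_r$ is at most $C_r\prod_p\|U_p\|_{L^{q_p}}$ in absolute value whenever $\sum_p1/q_p\le1$. So by \eqref{eq:chain}, the coefficients of $\kappa_r$ are $O(\sum_iw_i\E|Y_i|^r)$.

Let $3\le r\le m$. The part of this sum with $|Y_i|>1$ is at most $\lambda_m$. Interpolating between the exponents $3$ and $m+1$ bounds the part with $|Y_i|\le1$ by
\[
\delta^{(m+1-r)/(m-2)}\lambda_m^{(r-3)/(m-2)}\le\eps_m^{(r-2)/(m-1)} .
\]
Since $\lambda_m\le\eps_m\le1$, this proves the first estimate.

For the second, substitute $X_i=X_i^\circ+\zeta_i$ and expand by multilinearity. Each term of $\kappa_r-\kappa_r^\circ$ contains $q$ factors of type $\zeta$, where $1\le q\le m$. Use the $L^q$ norm for these and the $L^\infty$ norm for the others. The term is then at most
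\[
Cw_{i_1}\cdots w_{i_r}\sum_p\E|Y_{i_p}|^m1_{\{|Y_{i_p}|>1\}},
\]
and \eqref{eq:chain} finishes the proof. \qed

\subsection{A bound on the modulus of smoothness}

The next lemma is a version of the standard Mineka coupling estimate; see \citet{BX99} and \citet{RoRo15} for the integer-valued case.

\begin{lemma}\label{l:overlap}
Suppose that, given a $\sigma$-field $\mathcal F$, the vector $W$ is a constant plus a finite sum of independent vectors $R_j$. Let $\alpha_j\in[0,1]$ be $\mathcal F$-measurable, and suppose that the conditional laws satisfy $d_{TV}(R_j,R_j+u)\le1-\alpha_j$ for all $u\in\mathcal U$. Then, for $u_1,\dots,u_k\in\mathcal U$ and $\|h\|\le1$,
\[
|\E D_{u_1}\cdots D_{u_k}h(W)|\le C_k\,\E\Big(1+\sum_j\alpha_j\Big)^{-k/2}.
\]
Moreover, $\Cov(R_j\mid\mathcal F)\ge\alpha_juu^{\mathsf T}/4$ for every $u\in\mathcal U$.
\end{lemma}

\begin{proof}
Condition on $\mathcal F$ and fix $u\in\mathcal U$. There is a measure $\pi$ of mass $\alpha_j$ such that $\pi$ and its translate by $u$ are both dominated by the law of $R_j$. So is their average. Hence $R_j$ has the law of $R_j'+uI_jB_j$, where $I_j\sim Ber(\alpha_j)$ and $B_j\sim Ber(1/2)$ is independent of $(R_j',I_j)$. This gives the covariance bound.

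Consider a group of indices, and let $L=\sum I_j$ and $a=\sum\alpha_j$ over this group. Given the pairs $(R_j',I_j)$, the sum of the $R_j$ in the group is a translate of $u\,Bin(L,1/2)$. Shifting it by $u$ therefore changes its law by at most $C(1+L)^{-1/2}$ in total variation. Since
\[
\E(1+L)^{-1}=\int_0^1\prod_j(1-\alpha_jx)\,dx\le\min(1,1/a),
\]
the averaged change is at most $C(1+a)^{-1/2}$.

Now split the indices into $k$ groups, each with $a\ge k^{-1}\sum_j\alpha_j-1$, and apply $D_{u_i}$ to the $i$th group. The total variation norm is submultiplicative under convolution, and the lemma follows.
\end{proof}

\subsection{Proof of Corollary \ref{c1}}

Constants here may depend on $M$. Joining $i$ and $j$ when $A_i\cap A_j\ne\emptyset$ gives a dependency graph with $K\le M^2$. For each $v$, let $\bar A_v$ be the union of the sets $A_i$ containing $v$. Greedily choose a set $\mathcal I$ of at least $cn$ active indices for which the $\bar A_v$ are disjoint. Let $\mathcal F=\sigma(\theta_v:v\notin\mathcal I)$.

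Given $\mathcal F$, the vectors $R_v$, $v\in\mathcal I$, are independent, and $\sum_iF_i-\sum_{v\in\mathcal I}R_v$ is constant. Let $\alpha_v$ be $1/M$ times the indicator of the event in the definition of an active index. The $\alpha_v$ are $\mathcal F$-measurable and independent. Hence $\sum_v\alpha_v\ge cn$ outside an event of probability at most $e^{-cn}$.

The covariance bound in Lemma~\ref{l:overlap}, averaged over the coordinate directions, gives $\Sigma\ge cnI_d$. The dependency graph gives $\Sigma\le CnI_d$. For $X_i=\Sigma^{-1/2}F_i$ we therefore have $\lambda_2\le Cn^{-1/2}$ and $\lambda_m\le Cr_n$.

Take $\delta=C'n^{-1/2}$, with $C'$ so large that $\delta\ge\lambda_2$ and, in case (b), the assumption on $\Lambda$ holds. Then $\eps_m\le Cr_n$. If $\eps_m>1$, then $n$ is bounded and the claim is trivial. Otherwise, every shift allowed in $\omega_k$ or $\omega_k^\Lambda$ is a sum of boundedly many elements of $\pm\Sigma^{-1/2}\mathcal U$. By Lemma~\ref{l:overlap}, the relevant modulus is at most $Cn^{-k/2}$. Apply Theorem~\ref{t1} or Theorem~\ref{t2} with $k=m-1$. \qed

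\subsection{Proof of Corollary \ref{c2}}

Both parts are trivial unless $\delta$ is small, where in (b) we take $m=2$ and $\delta=\lambda_2$.

(a) Let $\nu$ be the law of $W$ minus the measure $\varphi_m(y)\,dy$. Let $h_x$ be the convolution of $1_{(-\infty,x]}$ with the Fej\'er density whose spectrum is $[-1/\eps_m,1/\eps_m]$. The smoothing inequality \citep[Section XVI.3, Lemma 1]{Fe71} states that
\[
\sup_x|\nu(-\infty,x]|\le2\sup_x\Big|\int h_x\,d\nu\Big|+C\eps_m\|\varphi_m\| .
\]
Split $h_x$ using the Fourier multipliers $\chi(t/T)$ and $1-\chi(t/T)$. The first part contributes $O(\eps_m)$ by Proposition~\ref{p:band}. By Fourier inversion, the second contributes at most
\[
C\int_{T/2\le|t|\le1/\eps_m}\big(|\E e^{itW}|+|\hat\varphi_m(t)|\big)\frac{dt}{|t|}.
\]
The integral of the term with $\hat\varphi_m$ is $O(\delta^{m-1})$.

(b) By Theorem~\ref{t1} with $k=1$, it suffices to prove that $\P(\dist(W,\partial\mathcal C)\le\delta)\le C\delta$ for every convex set $\mathcal C$. Let $U$ have density $J_T$, and choose $C'$ with $\P(|U|\le C'\delta)\ge1/2$. Put
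\[
h(x)=\P\big(\dist(x+U,\partial\mathcal C)\le(1+C')\delta\big).
\]
Then $h\ge1/2$ within distance $\delta$ of $\partial\mathcal C$, and $h$ has spectrum in $\{|t|\le T\}$. Proposition~\ref{p:band} gives
\[
\P(\dist(W,\partial\mathcal C)\le\delta)\le2\E h(W)\le2\E h(Z)+C\delta .
\]
Finally, $\E h(Z)\le C\delta$, because $\P(\dist(Z,\partial\mathcal C')\le\ell)\le C_d\ell$ for all convex sets $\mathcal C'$ and all $\ell>0$ \citep[Section 3]{BR76}. \qed

\end{document}
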